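# Uncountably many non-Stein exotic ℝ⁴'s without periodic-end gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor proved that uncountably many smoothings of ℝ⁴ support no Stein structure, and that they need infinitely many 3-handles. The uncountability has rested on Taubes's gauge theory for manifolds with periodic ends. We replace that theory by a short energy count on the closed K3 surface.

## 1. Introduction

An *exhaustion* of a smooth 4-manifold $M$ is a sequence of compact smooth codimension-0 submanifolds $W_i\subset\operatorname{int}W_{i+1}$ with union $M$. Following Taylor, we say that $M$ has *few essential 3-handles* if some exhaustion has $H_3(W_{i+1},W_i;\mathbb Z)=0$ for all large $i$.

This holds if $M$ has a handle decomposition with finitely many 3-handles. In particular it holds if $M$ has a Stein structure, with either orientation. Indeed, by Andreotti–Frankel, a Stein surface has a proper Morse function to $[0,\infty)$ with all indices at most 2 [M, §7].

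We prove the headline theorem of [Tay], in the strong form of Remark 4.5 there.

**Theorem.** *There are continuum many pairwise non-diffeomorphic smooth manifolds homeomorphic to $\mathbb R^4$ for which every exhaustion has $H_3(W_{i+1},W_i;\mathbb Z)\ne0$ for infinitely many $i$. None of them supports a Stein structure, and all their handle decompositions have infinitely many 3-handles.*

### Previous proofs

Taylor's proof has two halves.

The first half obstructs Stein structures. Taylor defines an invariant $\gamma$, bounds it above by doubling, and bounds it below using Donaldson's theorem. For $\mathbb R^4$ this half is short.

The second half produces uncountably many diffeomorphism types, and it is the deep one. It quotes Taubes's extension of Donaldson's theorem to manifolds with a periodic end [Tau]. That 68-page paper develops Fredholm theory in weighted Sobolev spaces on periodic ends, and then rebuilds the instanton moduli space in that noncompact setting.

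The later accounts [GS, §9.4] and [G2, §3], the simplest I know, quote the same theorem. The uncountable family of DeMichelis and Freedman [DF] also uses periodic-end analysis. The recent Heegaard Floer approach [EHL] distinguishes countably infinite families.

### What is new

We prove the second half directly, in Proposition 2. The K3 surface carries an instanton of energy at most $3/2$ for every metric. If our family had too few diffeomorphism types, two disjoint regions of K3 would each need energy nearly $1$.

The proof uses no Fredholm theory, index formula, transversality, decay estimate or moduli space on a noncompact manifold. In place of Taubes's theorem it quotes two textbook facts: Uhlenbeck's small-energy compactness, which Taubes's proof also needs, and the nonvanishing of the simplest Donaldson invariant of K3. As far as I know, even the existence of uncountably many exotic $\mathbb R^4$'s has not previously been proved without periodic-end analysis.

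Several ideas are borrowed.

- The manifolds are the classical ones arising from the work of Casson and Freedman (see [G1]). They are also those of [Tay, Example 5.6].
- Section 4 is Taylor's doubling argument with the invariant removed.
- Repeating a simply connected neck, along which instantons must become trivial, comes from [Tau].
- The countability argument in Section 6 comes from [DF].
- Cutting an instanton along a neck is modelled on Donaldson's connected sum theorem [DK, §9.3].

The new step is the energy count on two regions at once, which makes any dimension count on the pieces unnecessary.

No result of [Tay] is used. An appendix, not needed for the Theorem, gives a short proof of Taylor's general upper bound for $\gamma$. We do not treat his other applications of $\gamma$.

## 2. Quoted results

Let $S=S^2\times S^2$ and let $X$ be the K3 surface. On these manifolds we identify $H^2$ with $H_2$. The intersection lattice of $X$ has an orthogonal splitting
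$$H_2(X;\mathbb Z)=2(-E_8)\oplus L_1\oplus L_2\oplus L_3, \tag{1}$$
where $L_i$ has a basis $x_i,y_i$ with $x_i^2=y_i^2=0$ and $x_i\cdot y_i=1$. The isometries of this lattice act transitively on the vectors of square 2 [W].

The first three results are also used in the earlier proofs.

**(A)** (Casson [C], Freedman [F, Theorem 1.1].) *For any splitting (1), there is an open set $C\subset S$, homeomorphic to $S$ minus a point, and there are orientation-preserving smooth embeddings $j_1,j_2,j_3:C\to X$ with disjoint images and $(j_i)_*H_2(C)=L_i$.*

Here $C$ is the interior of a 4-ball with two Casson handles attached along the 0-framed Hopf link. One takes a common refinement of the Casson handles to make the three copies identical.

**(B)** (Freedman [F, Theorem 1.6].) *A closed simply connected topological 4-manifold with $H_2=0$ is homeomorphic to $S^4$.*

**(C)** (Donaldson [D, Theorem 1].) *If a closed oriented smooth 4-manifold, with any fundamental group, has negative definite intersection form, then the form is diagonalizable over $\mathbb Z$.*

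For a connection $A$ on an $SO(3)$-bundle $P$ over an oriented 4-manifold, let $q(A)$ be the Chern–Weil form representing $-p_1(P)/4$. It is quadratic in the curvature $F_A$. An *instanton* is an anti-self-dual connection. For an instanton, $q(A)$ is a universal positive constant times $|F_A|^2\,d\mathrm{vol}$, and we call
$$\mathcal E(A;U)=\int_U q(A)\ \ge 0$$
its *energy* on $U$.

If the base is closed and $w_2(P)$ is the reduction of an integral class $u$, then
$$p_1(P)\equiv u^2 \pmod 4. \tag{2}$$
This is because $P$ lifts to a $U(2)$-bundle with $c_1=u$, and $p_1=c_1^2-4c_2$.

**(D)** (Uhlenbeck [U]; see [DK, §4.4].) *Let $\Omega$ be a simply connected oriented Riemannian 4-manifold, not necessarily complete. Let $A_k$ be instantons on an $SO(3)$-bundle over $\Omega$ with $\mathcal E(A_k;\Omega)\to0$. Then the bundle is trivial. Moreover, along a subsequence there are trivializations in which $A_k=d+\alpha_k$, with $\alpha_k\to0$ in $C^\infty$ on compact sets.*

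Indeed, by small-energy compactness a subsequence converges on compact sets after gauge transformations. The limit is flat, so it is trivial because $\pi_1\Omega=1$.

**(E)** ([DK, §9.1]; see also [K].) *There is a class $h\in H^2(X;\mathbb Z)$ with $h^2=2$ such that, for every Riemannian metric on $X$, some $SO(3)$-bundle with $w_2=h \bmod 2$ carries an instanton of energy at most $3/2$.*

In the cited computation, $X$ is the double cover of $\mathbb{CP}^2$ branched along a sextic, and $h$ is the pulled-back hyperplane class. For a generic metric, the moduli space with $w_2=h \bmod 2$ and $p_1=-6$ is a finite set with signed count $\pm1$. This gives (E) for generic metrics. Any other metric is a limit of generic ones, and an Uhlenbeck limit preserves $w_2$ and does not increase the energy.

## 3. The family

The vector $x_1+x_2+x_3+y_3$ has square 2. We may therefore choose the splitting (1) so that
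$$h=x_1+x_2+x_3+y_3 .$$
Take $C$ and the $j_i$ from (A). The inclusion $C\subset S$ is an isomorphism on $H_2$, because both intersection forms are unimodular of rank 2. So $j_i$ identifies $H_2(S)$ isometrically with $L_i$.

For $i=1,2$, the class $h$ pairs with $L_i$ as $x_i$ does. Hence, for $i=1,2$,
$$j_i^*h=u_i|_C,\quad\text{where } u_i\in H^2(S;\mathbb Z),\quad u_i^2=0,\quad u_i\not\equiv0 \pmod 2. \tag{3}$$

Since $C$ is homeomorphic to $S$ minus a point, a punctured closed coordinate ball about that point gives a topological collar $S^3\times[0,\infty)$ of the end of $C$. Define a continuous function $\rho:S\to[0,\infty]$ to be the second coordinate on this collar, $0$ on the rest of $C$, and $\infty$ on $S\setminus C$. For $0<r<\infty$ put
$$R_r=\{\rho>r\},$$
with the smooth structure it has as an open subset of $S$. These sets shrink as $r$ increases.

Each $R_r$ is homeomorphic to $\mathbb R^4$. To see this, note that the bicollared 3-sphere $\{\rho=r\}$ splits $S$ into $\{\rho\le r\}$, which carries all of $H_2(S)$, and $\{\rho\ge r\}$. By van Kampen and Mayer–Vietoris, the second piece is simply connected and has $H_2=0$. Collapsing its boundary to a point gives $S^4$ by (B), and $R_r$ is the complement of that point.

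We prove the Theorem using the family $\{R_r: 0<r<1\}$.

## 4. The 3-handles

**Proposition 1.** *For $0<r<1$, the manifold $R_r$ does not have few essential 3-handles.*

*Proof.* We begin with two homological observations.

First, suppose an exhaustion of a manifold $M$ has $H_3(W_{i+1},W_i)=0$ for all large $i$. The exact sequences of triples and a direct limit give $H_3(M,W_i)=0$ for large $i$. Thus
$$H_2(W_i)\to H_2(M)\ \text{ is injective for large } i. \tag{4}$$

Second, the double $DW$ of a compact oriented 4-manifold $W$ retracts onto $W$. So $H_2(DW)\cong H_2(W)\oplus H_2(W,\partial W)$, and duality gives
$$b_2(DW)=2b_2(W). \tag{5}$$

Now suppose $R_r$ has few essential 3-handles. By (4), its compact subset $\{\rho\ge1\}$ lies in some $W_i$ with $b_2(W_i)=0$. By (5), $R_1$ is then an open subset of a closed connected oriented smooth manifold $Y$ with $b_2(Y)=0$.

Take $X\setminus\bigcup_i j_i(\{\rho\le1\})$ and three copies of $Y\setminus\{\rho\ge3\}$. Glue the $i$-th copy in by $j_i$ along the open set $\{1<\rho<3\}$. The result is a closed oriented smooth manifold $Z$. Topologically, $Z$ is the union along 3-spheres of
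$$X_0=X\setminus\textstyle\bigcup_i j_i(\{\rho<2\})$$
and three copies of $Y\setminus R_2$.

By Mayer–Vietoris, cutting along 3-spheres splits the intersection form orthogonally. So $X_0$ has form $(L_1\oplus L_2\oplus L_3)^\perp=2(-E_8)$, while $Y\setminus R_2$ has $b_2=0$. Hence $Z$ has form $2(-E_8)$. This form is negative definite and even, which contradicts (C). ∎

## 5. The energy count

**Proposition 2.** *Let $0<s<t$. No orientation-preserving smooth embedding $\varphi:R_s\to R_t$ is the identity on $S\setminus C$.*

*Proof.* Suppose $\varphi$ is such an embedding. Since $R_t\subset R_s$, we can iterate it.

**Step 1: many copies of one neck.** Choose $s<a<b<t$ and put
$$V=\{\rho<s\},\qquad N=\{a<\rho<b\},\qquad N_n=\varphi^n(N)\quad(n\ge1).$$
The open sets $V$ and $N$ are simply connected, and $V\subset C$ is a homotopy equivalence.

The closure $\overline N$ is a compact subset of $R_s\setminus\varphi(R_s)$. So $\overline{N_n}\subset\varphi^n(R_s)\setminus\varphi^{n+1}(R_s)$. Every set $\varphi^n(R_s)$ contains $S\setminus C$ and misses $\overline V$. It follows that $\overline V,\overline{N_1},\overline{N_2},\dots$ are pairwise disjoint compact subsets of $C$.

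Each neck $N_n$ is the overlap of two open sets that cover $S$, namely
$$I_n=\varphi^n(\{\rho>a\}),\qquad O_n=S\setminus\varphi^n(\{\rho\ge b\}).$$
Because $I_n\subset R_s$ and $\varphi$ fixes $S\setminus C$, we have
$$V\subset S\setminus I_n\subset O_n\subset C. \tag{6}$$

**Step 2: an instanton with little energy on one neck.** Fix a metric $g$ on $S$. For each $k$, choose a metric on $X$ for which all the maps
$$j_i:(V,g)\to X,\qquad j_i\varphi^n:(N,g)\to X\qquad(i=1,2;\ 1\le n\le k)$$
are isometries onto their images. A partition of unity provides such a metric, since these maps extend to embeddings near the compact closures, and the images of the closures are disjoint.

By (E), this metric has an instanton of energy at most $3/2$. On one of the disjoint sets $j_1(C)$ and $j_2(C)$, its energy is at most $3/4$. After passing to a subsequence, this is the same set $j_i(C)$ for all $k$.

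Pull back the metric and the instanton by $j_i$, and call the resulting instanton $A_k$. An $SO(3)$-bundle over $C\simeq S^2\vee S^2$ is determined by $w_2$. So we may regard all the $A_k$ as connections on one bundle $P\to C$, with $w_2(P)=u_i|_C \bmod 2$.

By (3), $P|_V$ is nontrivial. The metric on $V$ is $g$ for every $k$. Hence (D) gives an $\varepsilon>0$ such that, for all large $k$,
$$\varepsilon\le\mathcal E(A_k;V)\le \mathcal E(A_k;C)\le 3/4. \tag{7}$$

The necks $N_1,\dots,N_k$ are disjoint, so some $n=n(k)\le k$ has
$$\mathcal E(A_k;N_n)\le 1/k .$$
Identify this neck with the fixed oriented Riemannian manifold $(N,g)$ by $\varphi^n$. Every $SO(3)$-bundle over $N\simeq S^3$ is trivial, so (D) applies. Along a subsequence, there are trivializations of $P|_{N_n}$ in which $A_k=d+\alpha_k$, with $\alpha_k\to0$ in $C^\infty$ on compact subsets of $N$.

**Step 3: cut off along that neck.** Use this trivialization to glue $P|_{O_n}$ to the product bundle over $I_n$. This gives a bundle $P_k$ over the closed manifold $S$.

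Fix a smooth function $\chi:S\to[0,1]$ that equals $1$ near $\{\rho\le a\}$ and $0$ near $\{\rho\ge b\}$. Restrict it to $N$, and define a smooth connection on $P_k$ by
$$A_k'=\begin{cases}A_k&\text{on } S\setminus I_n,\\ d+\chi\alpha_k&\text{on } N_n\cong N,\\ d&\text{on } S\setminus O_n.\end{cases}$$
The Chern–Weil formula gives
$$-\tfrac14p_1(P_k)=\mathcal E(A_k;S\setminus I_n)+\int_N q(d+\chi\alpha_k). \tag{8}$$

The last integral tends to $0$:

- Where $\chi=1$, the integrand is $q(A_k)\ge0$, and this part contributes at most $1/k$.
- Where $\chi=0$, the integrand vanishes.
- The set $\{0<\chi<1\}$ lies in a fixed compact subset of $N$, on which $\alpha_k\to0$ in $C^1$.

By (6) and (7), the first term on the right of (8) lies in $[\varepsilon,3/4]$. So for large $k$,
$$0<-\tfrac14p_1(P_k)<1 .$$

On the other hand, $w_2(P_k)=u_i\bmod 2$. Indeed, the two classes agree on $V$, and $H^2(S;\mathbb Z/2)\to H^2(V;\mathbb Z/2)$ is an isomorphism. Since $u_i^2=0$, (2) shows that $\tfrac14p_1(P_k)$ is an integer. This is a contradiction. ∎

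## 6. Proof of the Theorem

By Proposition 1, it suffices to show that each diffeomorphism type occurs for only countably many $r\in(0,1)$. The interval $(0,1)$ is then partitioned into countable classes, so there are continuum many classes.

Suppose instead that there are diffeomorphisms $\psi_r:R_r\to E$ onto one manifold $E$ for uncountably many $r\in(0,1)$. Choose a compact smooth codimension-0 submanifold $K\subset R_1$ containing $S\setminus C$.

There are only countably many isotopy classes of smooth embeddings $K\to E$. This is because the space of embeddings is separable in the $C^1$ topology, and each embedding is isotopic to all those sufficiently near it. So $\psi_s|_K$ and $\psi_t|_K$ are isotopic for some $s<t$. By isotopy extension, some diffeomorphism $\theta$ of $E$ satisfies $\theta\psi_s|_K=\psi_t|_K$.

Then $\varphi=\psi_t^{-1}\theta\psi_s:R_s\to R_t$ is a diffeomorphism that is the identity on $K$. It preserves orientation, because $K$ has nonempty interior and $R_s$ is connected. This contradicts Proposition 2. ∎

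## Appendix. Taylor's general inequality

We recall Taylor's invariant. For a smoothing $E$ of $\mathbb R^4$, let $b_E$ be the infimum of $b_2(Y)/2$ over closed smooth spin manifolds $Y$ that contain $E$ and have hyperbolic intersection form.

For spin $M$, the invariant $\gamma(M)$ is the supremum of $b_{\operatorname{int}B}$ over a certain class of topologically embedded closed 4-balls $B\subset M$. We use only that $B$ is compact.

For orientable non-spin $M$, it is the supremum of $\gamma(M\setminus F)-d(F)$ over closed smooth surfaces $F$ dual to $w_2$. Here $d(F)=\dim H_1(F;\mathbb Z/2)$, and the empty supremum is $-\infty$.

**Proposition 3** ([Tay, Theorem 4.3]). *If $M$ is orientable and has few essential 3-handles, then $\gamma(M)\le b_2(M)$. If some $x\in H_2(M;\mathbb Z)$ has odd square, then $\gamma(M)\le b_2(M)-1$.*

*Proof.* Fix $F$, taken empty if $M$ is spin, and a ball $B\subset M\setminus F$. By (4), there is a compact $W\subset M$ with $F\cup B\subset\operatorname{int}W$ and $b_2(W)\le b_2(M)$. In the odd case, take $W$ large enough to carry $x$.

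Let $U$ be $W$ minus a thin open tubular neighbourhood of $F$. Its double is spin and has signature zero, so its form is hyperbolic. By (5), $b_{\operatorname{int}B}\le b_2(U)$.

By duality, $H_k(W,U)\cong H^{4-k}(F)$. With rational coefficients, the exact sequence of the pair therefore reads
$$H^1(F)\to H_2(U)\to H_2(W)\xrightarrow{\ \lambda\ }H^2(F).$$
Hence
$$b_{\operatorname{int}B}-d(F)\ \le\ b_2(M)-\bigl(d(F)-b_1(F)\bigr)-\operatorname{rank}\lambda .$$
Both subtracted terms are nonnegative, which proves the first claim.

In the odd case one of them is positive. If $F$ is nonorientable, then $d(F)>b_1(F)$. If $F$ is orientable, then $x\cdot F\equiv x^2\equiv1 \pmod 2$, so $\lambda(x)\ne0$. ∎
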